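\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\sB}{\mathcal B}
\newcommand{\FS}{\mathrm{FS}}

\title[Homothetic balanced metrics]{Rigidity of homothetic balanced metrics on toric manifolds and toric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a polarized K\"ahler metric on a compact toric manifold has infinitely many balanced multiples if and only if it is a product of Fubini--Study metrics on projective spaces. This settles the toric case of a conjecture of Arezzo, Loi and Zuddas \cite{ALZ}, in every dimension and for every polarization. It also classifies the regular quantizations of compact toric manifolds.

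More generally, we allow any torus action that is generically a bundle of toric manifolds, with no restriction on the base or on the degenerate fibres. We show that infinitely many balanced multiples force an isometric splitting into the base and a product of projective spaces. The conjecture for arbitrary compact manifolds is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, manifolds are connected. A natural problem in K\"ahler geometry is to determine which metrics have constant Bergman functions. Let $(L,h)$ be a positive Hermitian line bundle over a compact complex $n$-manifold $X$, with curvature form $\omega\in c_1(L)$. The multiple $m\omega$ is {\it balanced} \cite{Don} if
\[
 \sum_j |s_j|_{h^m}^2
\]
is a positive constant, where $\{s_j\}$ is an $L^2$-orthonormal basis of $H^0(X,L^m)$. We write
\[
 \sB(\omega)=\{m\geq1 : m\omega \text{ is balanced}\}.
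\]
When every multiple is balanced, the quantization defined by $(L,h)$ is called {\it regular}. This is the setting of the work of Cahen, Gutt and Rawnsley on Berezin quantization \cite{CGR1,CGR2}.

The model examples are the integral invariant metrics on flag manifolds. Arezzo, Loi and Zuddas \cite{ALZ} conjectured that there are no others, even under a weaker assumption:
\[
 \sB(\omega)\text{ is infinite}\quad\Longrightarrow\quad (X,\omega)\text{ is homogeneous}.
\]
They verified this for curves, for the K\"ahler--Einstein classes of nonpositive scalar curvature, and for the classes on blow-ups produced by the Arezzo--Pacard construction. Among toric manifolds they treated the anticanonical class of K\"ahler--Einstein manifolds of dimension at most four.

Their toric argument shows that the Einstein metric is not induced by a projective embedding unless $X$ is a product of projective spaces. The question of which toric Einstein metrics are projectively induced has since been studied further. We refer to Di Scala and Sombra \cite{DS}, and to the introduction of \cite{LC}, which reports a classification in all dimensions announced by Huang. These results concern classes proportional to $c_1(X)$. For a general polarization there is no Einstein equation to work with. Moreover, the rigidity cannot be a local phenomenon. Cannas Aghedu and Loi \cite{CL} showed that the Simanca metric on the blow-up of $\C^2$, which is toric and not homogeneous, has a regular quantization; see also \cite{Feng}.

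We prove the conjecture for all compact toric manifolds, and in fact in a relative setting. Call a projective manifold $X$ a {\it toric fibration with fibre $F$} if a torus $T=(\C^*)^r$, $r\geq1$, acts algebraically on $X$ and some nonempty invariant Zariski open subset is equivariantly isomorphic to
\[
 U\times F.
\]
Here $T$ acts trivially on $U$, and $F$ is a compact $r$-dimensional toric manifold with torus $T$. Nothing is assumed about the complement of $U\times F$. Examples are toric manifolds, toric bundles over any projective base, and their blow-ups at fixed points.

\begin{theorem}\label{thm:main}
Let $X$ be a toric fibration with fibre $F$, and let $\omega$ be the curvature form of a positive Hermitian line bundle on $X$. Suppose that $\sB(\omega)$ is infinite. Then $F\simeq\PP^{n_1}\times\cdots\times\PP^{n_q}$, and $(X,\omega)$ is biholomorphically isometric to
\[
 (B,\omega_B)\times\prod_{a=1}^q(\PP^{n_a},k_a\omega_{\FS}),
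\]
where $B$ is a smooth projective compactification of $U$, the $k_a$ are positive integers, and $\sB(\omega_B)=\sB(\omega)$.
\end{theorem}

The metric is not assumed to be invariant under any subgroup of $T$. Taking $U$ to be a point gives the following classification.

\begin{corollary}\label{cor:toric}
Let $\omega$ be a polarized K\"ahler form on a compact toric manifold $X$. The following are equivalent:
\begin{enumerate}
\item $\sB(\omega)$ is infinite;
\item the quantization is regular;
\item $(X,\omega)$ is biholomorphically isometric to $\prod_a(\PP^{n_a},k_a\omega_{\FS})$ for some positive integers $n_a,k_a$.
\end{enumerate}
\end{corollary}

In general, Theorem~\ref{thm:main} reduces the conjecture for a toric fibration to the conjecture for its base. Two further cases follow at once.

\begin{corollary}\label{cor:bases}
The Arezzo--Loi--Zuddas conjecture holds for toric fibrations with $\dim U=1$ and for toric bundles over flag manifolds.
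\end{corollary}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

We work with the two-point function $\psi$ of Cahen, Gutt and Rawnsley, and with the Bochner coordinates $z$ at a point $y$, which are meromorphic functions on $X$. For $m\in\sB(\omega)$ the reproducing property of the Bergman kernel computes the integral of $|z|^2\psi(\cdot,y)^m$.

The main step is to extend this formula from the set $\sB(\omega)$, which could be very sparse, to every positive real exponent. If $P$ is the Hilbert polynomial of $L$ and $z$ is suitably normalized, we obtain
\[
 \int_X|z|^2\psi(\cdot,y)^s\,d\mu=\frac{1}{sP(s)}\quad(s>0),
 \qquad P(0)=1.
\]
We then let $s$ tend to $0$, which is the opposite of the semiclassical limit. The right side has a simple pole there. It follows that the poles of $z$ are simple and that two of them cannot form a normal crossing. This part of the argument uses no group action.

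On a toric fibration, every edge of the polytope of $F$ gives a Bochner coordinate that restricts to a monomial on $F$. The restriction on poles then says that this monomial has just one polar divisor in $F$, and this forces the polytope to be a product of simplices. Applied in the directions of the base, the same restriction rules out both twisting and degenerate fibres. Finally, Calabi's theorem on isometry groups shows that the metric is a product.

\subsection{Organisation of the paper}

Section~\ref{sec:two-point} introduces $\psi$ and $z$ and computes the integrals at the balanced levels. Section~\ref{sec:real} passes to real exponents and derives the restriction on poles. In Section~\ref{sec:splitting} we deduce the holomorphic splitting. The proofs of the results stated above are completed in Section~\ref{sec:proofs}.

\subsection*{Conventions}
For a local holomorphic frame $\epsilon$ of $L$ we write
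\[
 |\epsilon|_h^2=e^{-\varphi},\qquad
 \omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi,\qquad
 |v|^2=\varphi_{i\bar j}v^i\bar v^j .
\]
All $L^2$ norms refer to the probability measure $d\mu=\omega^n/\int_X\omega^n$. We put $d_m=h^0(X,L^m)$ and $P(m)=\chi(X,L^m)$, so that $d_m=P(m)$ for large $m$. If $m\in\sB(\omega)$, integration shows that the Bergman function equals $d_m$. The form $\omega_{\FS}$ represents $c_1(\mathcal O(1))$.

\section{The two-point function and Bochner coordinates}\label{sec:two-point}

In this section and the next, $X$ is any compact complex manifold of dimension $n\geq1$, and $\sB=\sB(\omega)$ is infinite.

For $m\in\sB$, write an orthonormal basis of $H^0(X,L^m)$ locally as $s_j=f_j\epsilon^m$, and set
\[
 b_m(x,y)=\frac1{d_m}\sum_jf_j(x)\overline{f_j(y)}.
\]
These local expressions define a holomorphic section of $L^m\boxtimes\overline{L}^m$ over $X\times\overline X$. The balanced condition reads
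\begin{equation}\label{eq:diag}
 b_m(x,x)=e^{m\varphi(x)}.
\end{equation}
In particular $h$ and $\omega$ are real analytic. For $l,m\in\sB$ the sections $b_m^l$ and $b_l^m$ agree on the diagonal, and hence everywhere. We may therefore define $\psi:X\times X\to[0,1]$, independently of $m\in\sB$, by
\begin{equation}\label{eq:psi}
 \psi(x,y)^m=|b_m(x,y)|^2e^{-m\varphi(x)-m\varphi(y)}.
\end{equation}
The bound $\psi\leq1$ is the Cauchy--Schwarz inequality. This is the two-point function of \cite{CGR2}.

Near the diagonal, $-\log\psi$ is Calabi's diastasis \cite{Cal53}, which depends only on $\omega$. Since $\psi^m$ is real analytic on $X\times X$ for $m\in\sB$, every holomorphic isometry $g$ satisfies
\begin{equation}\label{eq:invariance}
 \psi(gx,gy)=\psi(x,y).
\end{equation}

Fix $y\in X$ and $0\neq v\in T_y^{1,0}X$. Choose a holomorphic disc $\tau\mapsto y(\tau)$ with $y(0)=y$ and $y'(0)=v$, and put
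\begin{equation}\label{eq:z}
 z_{y,v}(x)=\frac{\partial}{\partial\bar\tau}\Big|_{\tau=0}\log\psi(x,y(\tau))
\end{equation}
wherever $\psi(x,y)\neq0$. This expression is conjugate-linear in $v$. As $v$ runs through a unitary basis, these functions are the Bochner coordinates at $y$ \cite{Boc}.

\begin{lemma}\label{lem:integer}
The function $z=z_{y,v}$ is meromorphic on $X$ and not identically zero. For every $m\in\sB$,
\begin{equation}\label{eq:integer}
 \int_X\psi(\cdot,y)^m\,d\mu=\frac1{d_m},
 \qquad
 \int_X|z|^2\psi(\cdot,y)^m\,d\mu=\frac{|v|^2}{m\,d_m}.
\end{equation}
\end{lemma}

\begin{proof}
Choose the frame near $y$ so that $\varphi(y)=0$ and $d\varphi(y)=0$. Consider the sections
\[
 k_\tau=\frac1{d_m}\sum_j\overline{f_j(y(\tau))}\,s_j,
 \qquad
 \dot k=\frac{\partial k_\tau}{\partial\bar\tau}\Big|_{\tau=0}.
\]
By \eqref{eq:psi} and \eqref{eq:z},
\[
 |k_0|_{h^m}^2=\psi(\cdot,y)^m,
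 \qquad
 z=\frac{\dot k}{m\,k_0}.
\]
Thus $z$ is meromorphic. Orthonormality gives
\[
 \langle k_\tau,k_{\tau'}\rangle=d_m^{-1}b_m(y(\tau'),y(\tau)).
\]
Using \eqref{eq:diag}, we find
\[
 \|k_0\|^2=\frac1{d_m},
 \qquad
 \|\dot k\|^2=\frac1{d_m}\,\frac{\partial^2}{\partial\tau\,\partial\bar\tau}\Big|_{\tau=0}e^{m\varphi(y(\tau))}
 =\frac{m|v|^2}{d_m}.
\]
These are the two identities in \eqref{eq:integer}. The second shows that $z\not\equiv0$.
\end{proof}

\section{Passing to real exponents}\label{sec:real}

Our aim in this section is the following extension of Lemma~\ref{lem:integer}.

\begin{theorem}\label{thm:real}
Suppose that $\sB(\omega)$ is infinite. Then $P(0)=1$, and $P$ has no zero with positive real part. For all $y\in X$, all $0\neq v\in T_y^{1,0}X$ and all real $s>0$,
\begin{equation}\label{eq:real}
 \int_X\psi(\cdot,y)^s\,d\mu=\frac1{P(s)},
 \qquad
 \int_X|z_{y,v}|^2\psi(\cdot,y)^s\,d\mu=\frac{|v|^2}{sP(s)}.
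\end{equation}
\end{theorem}

A general Laplace transform is not determined by its values on a sparse sequence. It is determined, however, if the function being transformed does not oscillate.

\begin{lemma}\label{lem:laplace}
Let $G:[0,\infty)\to\R$ be measurable, with $|G(u)|\leq Ce^{Cu}$. Assume that for each $a\geq0$ there is $\delta>0$ such that, on $(a,a+\delta)$, the function $G$ is everywhere positive, everywhere negative, or identically zero. If
\[
 \int_0^\infty e^{-su}G(u)\,du=0
\]
for a sequence of real numbers $s\to\infty$, then $G=0$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose not, and let $a$ be the largest number such that $G=0$ almost everywhere on $[0,a]$. After changing the sign of $G$, we have $G>0$ on some interval $(a,a+\delta)$. For large $s$, the integral is then at least
\[
 e^{-s(a+\delta/2)}\int_a^{a+\delta/2}G(u)\,du-C'e^{-s(a+\delta)},
\]
with $C'$ independent of $s$. This is positive for all large $s$, a contradiction.
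\end{proof}

To verify the sign condition we use two results from real analytic geometry.
\begin{itemize}
\item In a globally subanalytic family of subsets of $\R^N$ with finite volumes, the volume is a polynomial in globally subanalytic functions of the parameter and their logarithms \cite{CLR}. In particular it is definable in the structure $\R_{\mathrm{an},\exp}$.
\item The structure $\R_{\mathrm{an},\exp}$ is o-minimal: every definable subset of $\R$ is a finite union of points and intervals \cite{DMM}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Write $\psi=\psi(\cdot,y)$ and $z=z_{y,v}$, and fix $l\in\sB$. For $u\geq0$ put
\[
 A_0(u)=\int_{\{\psi\geq e^{-u}\}}d\mu,
 \qquad
 A_1(u)=\int_{\{\psi\geq e^{-u}\}}|z|^2\,d\mu.
\]
By \eqref{eq:integer}, both functions are $O(e^{lu})$. Tonelli's theorem gives, for $j=0,1$ and $s>0$,
\begin{equation}\label{eq:layer}
 \int_X|z|^{2j}\psi^s\,d\mu=s\int_0^\infty e^{-su}A_j(u)\,du,
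\end{equation}
where for the moment both sides may be infinite.

The functions $\psi^l$ and $|z|^2\psi^l$ and the density of $\mu$ are real analytic on $X$. Partition $X$ into finitely many subanalytic sets, each relatively compact in a coordinate chart. In each chart, the integral of $|z|^{2j}d\mu$ over $\{\psi^l\geq c\}$ is the volume of the region under a graph. These regions form a globally subanalytic family with parameter $c\in(0,1]$. Substituting $c=e^{-lu}$, we see that $A_j$ is definable in $\R_{\mathrm{an},\exp}$.

Now consider the rational functions
\[
 R_0(s)=\frac1{sP(s)},
 \qquad
 R_1(s)=\frac{|v|^2}{s^2P(s)}.
\]
By partial fractions there is a real-valued function $E_j$, a finite linear combination of terms $u^ke^{\lambda u}$ with $\lambda$ a pole of $R_j$, such that
\begin{equation}\label{eq:partial}
 R_j(s)=\int_0^\infty e^{-su}E_j(u)\,du
\end{equation}
whenever $s$ exceeds the real parts of all the poles. The restriction of $E_j$ to a bounded interval is definable, because $E_j$ is real analytic on $\R$. By o-minimality, $G=A_j-E_j$ satisfies the sign condition of Lemma~\ref{lem:laplace}. By \eqref{eq:integer}, \eqref{eq:layer} and \eqref{eq:partial}, its Laplace transform vanishes at all large $m\in\sB$. Hence
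\begin{equation}\label{eq:AE}
 A_j=E_j\quad\text{almost everywhere}.
\end{equation}

For $j=0$ this gives $P(s)\int_X\psi^s\,d\mu=1$ for all large real $s$. The left side is holomorphic for $\operatorname{Re}s>0$, so the identity holds in that half-plane, and $P$ has no zero there. Since $\psi>0$ almost everywhere, letting $s\downarrow0$ gives $P(0)=1$.

It follows that \eqref{eq:partial} is valid for all $s>0$. The second identity in \eqref{eq:real} now follows from \eqref{eq:layer} and \eqref{eq:AE} with $j=1$.
\end{proof}

The geometric consequence that we need is the following.

\begin{corollary}\label{cor:poles}
Suppose that $\sB(\omega)$ is infinite, and let $z=z_{y,v}$. Assume that in holomorphic coordinates $w$ centered at some point of $X$,
\[
 z=\frac{\eta}{w_1^{a}w_2^{b}},\qquad a\geq1,\quad b\geq0,
\]
where $\eta$ is holomorphic and $\eta(0)\neq0$. Then $a=1$ and $b=0$. (If $n=1$, the factor $w_2^b$ is omitted.)
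\end{corollary}

\begin{proof}
After rescaling, we may work on a neighborhood of the closed unit polydisc on which $\eta$ has no zero. Fix $l\in\sB$. On this polydisc $\psi(\cdot,y)^l$ is comparable to $|g|^2$ for a holomorphic function $g\not\equiv0$. Let $w_1^{p_1}$ be the largest power of $w_1$ dividing $g$. Write
\[
 (w_1^{-p_1}g)|_{w_1=0}=c(w'')\,w_2^{p_2}+O(w_2^{p_2+1}),
 \qquad c\not\equiv0,
\]
where $w''=(w_3,\ldots,w_n)$. Apply the sub-mean value inequality first in $w_1$ and then in $w_2$. The mean of $|g|^{2s/l}$ over $\{|w_1|=r_1,\ |w_2|=r_2\}$ is then at least
\[
 \bigl(|c(w'')|\,r_1^{p_1}r_2^{p_2}\bigr)^{2s/l}.
\]
The integral of $|c|^{2s/l}$ has a positive lower bound for $0<s<1$. Therefore
\[
 \frac{|v|^2}{sP(s)}\geq
 C^{-1}\int_0^1r_1^{1-2a+2p_1s/l}\,dr_1\int_0^1r_2^{1-2b+2p_2s/l}\,dr_2,
\]
with $C$ independent of $s\in(0,1)$. If $a\geq2$, the right side is infinite for small $s$. If $a=1$ and $b\geq1$, it is at least a positive multiple of $s^{-2}$. Both are impossible, since $P(0)=1$ and so the left side is $O(s^{-1})$. For $n=1$ the argument is the same without the variable $w_2$.
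\end{proof}

\begin{remark}[The projective line]
For $(\PP^1,\omega_{\FS})$, take $y=0$ and $v=\partial/\partial x$. Then $\psi=(1+|x|^2)^{-1}$, $z=x$ and $P(s)=s+1$. The second identity in \eqref{eq:real} becomes
\[
 \int_0^\infty\frac{u\,du}{(1+u)^{s+2}}=\frac1{s(s+1)}.
\]
The pole at $s=0$ comes from the simple pole of $z$ at infinity.
\end{remark}

\section{A splitting theorem for torus actions}\label{sec:splitting}

In this section $X\supset U\times F$ is a toric fibration and $\sB(\omega)$ is infinite. We also assume that the compact torus $T_c\subset T$ preserves $\omega$. This last assumption is removed in Section~\ref{sec:proofs}.

The fibre $F$ is projective, so it is defined by a Delzant polytope $\Delta$. Let $\nu_\rho$ be the primitive inner normals to the facets, and let $D_\rho\subset F$ be the corresponding divisors. A character $\chi^e$ of $T$, viewed as a rational function on $F$, has divisor
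\[
 \operatorname{div}\chi^e=\sum_\rho\langle e,\nu_\rho\rangle D_\rho .
\]
At a vertex $\sigma$, the primitive edge vectors $e_1,\ldots,e_r$ form a lattice basis. The functions $\chi^{e_i}$ are coordinates on an invariant chart $F_\sigma\simeq\C^r$, centered at a fixed point $p_\sigma$. We say that a meromorphic function $z$ has {\it weight} $e$ if $z(tx)=\chi^e(t)z(x)$ for all $t\in T$.

\begin{lemma}\label{lem:weight}
For every primitive edge vector $e$ at a vertex of $\Delta$, some function $z_{y,v}$ has weight $e$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the vertex. Take $y\in U\times\{p_\sigma\}$, and let $v\neq0$ be tangent to the $\chi^e$-axis of $F_\sigma$. Each $t\in T_c$ fixes $y$ and multiplies $v$ by $\chi^e(t)$. Since $z_{y,v}$ is conjugate-linear in $v$, \eqref{eq:invariance} gives
\[
 \overline{\chi^e(t)}\,z_{y,v}(tx)=z_{y,v}(x).
\]
Thus $z_{y,v}(tx)=\chi^e(t)z_{y,v}(x)$ for $t\in T_c$, and by analytic continuation for all $t\in T$.
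\end{proof}

\subsection{The fibre}

\begin{proposition}\label{prop:fibre}
The manifold $F$ is a product of projective spaces.
\end{proposition}

\begin{proof}
Let $e$ be a primitive edge vector and let $z$ be given by Lemma~\ref{lem:weight}. On $U\times F$ we have $z=\alpha\chi^e$, where $\alpha\not\equiv0$ is meromorphic on $U$. We apply Corollary~\ref{cor:poles} over a point where $\alpha$ is holomorphic and nonzero. At a general point of $D_\rho$ it gives
\[
 \langle e,\nu_\rho\rangle\geq-1.
\]
At a general point of $D_\rho\cap D_{\rho'}$ it shows that two distinct facets with negative pairing cannot share a face of codimension two. As $\Delta$ is simple, such facets are disjoint.

On the other hand, the union of the facets with $\langle e,\nu_\rho\rangle<0$ is
\[
 \{\xi\in\Delta:\ \xi+ce\notin\Delta\text{ for all }c>0\}.
\]
This is the graph of a continuous piecewise linear function over the projection of $\Delta$ along $e$. It is therefore nonempty and connected. So exactly one facet has negative pairing with $e$, and the pairing is $-1$. The vector $-e$ is an edge vector at the other end of the same edge. Hence exactly one facet has positive pairing with $e$ as well.

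Fix a vertex, with edge vectors $e_1,\ldots,e_r$. The normals $\nu_1,\ldots,\nu_r$ of the facets through it form the dual basis. By what we have shown, every other normal $\nu$ has $\langle e_i,\nu\rangle\in\{0,-1\}$, and for each $i$ the value $-1$ occurs for exactly one such $\nu$. The remaining normals are therefore
\[
 -\sum_{i\in I_a}\nu_i,\qquad a=1,\ldots,q,
\]
for a partition $I_1,\ldots,I_q$ of $\{1,\ldots,r\}$. After a translation, $\Delta$ is defined by inequalities $\xi_i\geq0$ and $\sum_{i\in I_a}\xi_i\leq c_a$. It is a product of dilated standard simplices, and $F\simeq\prod_a\PP^{|I_a|}$.
\end{proof}

\subsection{The total space}

Let $B_\sigma$ be the closure of $U\times\{p_\sigma\}$ in $X$. The fixed locus of a torus in a smooth variety is smooth. So the $B_\sigma$ are pairwise disjoint connected components of $X^T$, and each is a smooth compactification of $U$.

Choose a general one-parameter subgroup of $T$ that pairs positively with the edge vectors $e_1,\ldots,e_r$ at $\sigma$. Let $X_\sigma$ be the set of points that it attracts to $B_\sigma$. By the theorem of Bia\l ynicki-Birula \cite{BB}, $X_\sigma$ is open in $X$, and $X_\sigma\to B_\sigma$ is a locally trivial bundle of affine spaces, equivariantly modelled on the normal bundle. Since the weights $e_i$ are linearly independent, a $T$-equivariant change of fibre coordinates is linear and diagonal. Thus $X_\sigma$ is the total space of a direct sum of $r$ line bundles over $B_\sigma$. It contains $U\times F_\sigma$.

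Locally over $B_\sigma$, a meromorphic function with a weight is a meromorphic function on the base times a Laurent monomial in the fibre coordinates. We call it {\it monomial at $\sigma$} if the coefficient is everywhere holomorphic and nonzero.

\begin{lemma}\label{lem:edge}
Let $\sigma,\sigma'$ be the ends of an edge, with primitive vector $e$ at $\sigma$. Then there is a meromorphic function $z$ of weight $e$ that is monomial at both $\sigma$ and $\sigma'$. Moreover, the identity of $U$ extends to an isomorphism $B_\sigma\simeq B_{\sigma'}$.
\end{lemma}

\begin{proof}
The edge defines an invariant curve $\PP^1\subset F$. Let $Y$ be the closure of $U\times\PP^1$ in $X$. It is a component of the fixed locus of the subtorus $\ker\chi^e$, and so it is smooth. The open subsets $N=Y\cap X_\sigma$ and $N'=Y\cap X_{\sigma'}$ are line bundles over $B_\sigma$ and $B_{\sigma'}$. We denote local fibre coordinates on them by $u$ and $u'$; these have weights $e$ and $-e$.

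Lemma~\ref{lem:weight} provides Bochner coordinates $z$ and $z'$ of weights $e$ and $-e$. Locally over the bases,
\[
 z=\frac{f}{u'}\quad\text{on }X_{\sigma'},
 \qquad
 z'=\frac{f'}{u}\quad\text{on }X_\sigma,
\]
with $f,f'$ meromorphic and not identically zero. If $f$ had a polar divisor, then at a general point of that divisor in $B_{\sigma'}$ the function $z$ would violate Corollary~\ref{cor:poles}. So $f$ is holomorphic, and likewise $f'$.

Choose Hermitian metrics on $N$ and $N'$ whose closed unit disc bundles are disjoint in $Y$. By compactness there is $C$ such that $|z|\leq C$ on the unit circle bundle of $N'$ and $|z'|\leq C$ on the unit circle bundle of $N$.

Take a general $b\in U$, and use the coordinate $\zeta=\chi^e$ on $\{b\}\times\PP^1$. There $z=\alpha\zeta$ and $z'=\alpha'/\zeta$. The two unit discs are $\{|\zeta|\leq R\}$ and $\{|\zeta|\geq R'\}$, and they are disjoint. So we have
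\begin{equation}\label{eq:radii}
 R<R',\qquad |\alpha|R'\leq C,\qquad |\alpha'|\leq CR.
\end{equation}
In particular $|\alpha\alpha'|\leq C^2$. Thus the invariant function $zz'$ defines a bounded meromorphic function on the compact manifold $B_\sigma$. It is therefore a constant $c\neq0$. Using \eqref{eq:radii} again,
\[
 |\alpha|R'\geq|\alpha|R=\frac{|c|R}{|\alpha'|}\geq\frac{|c|}{C}.
\]
By continuity $|z|\geq|c|/C$ on the whole unit circle bundle of $N'$, so $f$ has no zero. By symmetry $f'$ has no zero. Hence $z=c/z'$ is monomial at both vertices.

The hypersurfaces $\{z=1\}\subset N$ and $\{z=1\}\subset N'$ project isomorphically onto $B_\sigma$ and $B_{\sigma'}$. They are compact and irreducible, and they agree over $U$. So they coincide, and this gives the required isomorphism.
\end{proof}

The edge graph of $\Delta$ is connected, so we can identify all the $B_\sigma$ with a single compactification $B$ of $U$. The last paragraph of the proof also shows that the complements of the zero sections in $N$ and in $N'$ are the same open subset $B\times\C^*$ of $Y$. Indeed, each is the union of the orbits that meet $\{z=1\}$.

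\begin{proposition}\label{prop:product}
There is a biholomorphism $X\simeq B\times F$.
\end{proposition}

\begin{proof}
Fix a vertex $\sigma$. Lemma~\ref{lem:edge} gives functions $z_1,\ldots,z_r$ of weights $e_1,\ldots,e_r$ that identify $X_\sigma$ with $B\times\C^r$. Since $B$ is compact, the functions that are monomial at $\sigma$ are exactly the nonzero constant multiples of Laurent monomials in the $z_i$.

We claim that these functions are also monomial at each adjacent vertex $\sigma'$. Suppose that the edge to $\sigma'$ has direction $e_1$, and keep the notation $Y,N,N',u'$. The claim holds for $z_1$ by Lemma~\ref{lem:edge}. For $j\geq2$, the edge vectors at $\sigma'$ have the form $e_j+a_je_1$ with $a_j$ an integer. If $u_j'$ is the corresponding fibre coordinate, then locally over $B$
\[
 z_j=g_j\,(u')^{a_j}u_j'\quad\text{on }X_{\sigma'},
\]
with $g_j$ meromorphic on the base. Along $Y$, the differential $dz_j$ is a meromorphic section of the conormal bundle, given on $N'$ by
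\[
 g_j\,(u')^{a_j}\,du_j'.
\]
On $N$ this section is holomorphic and nowhere zero. Since $N$ contains the complement of the zero section of $N'$, the function $g_j$ has neither zeros nor poles. This proves the claim.

By connectedness of the edge graph, the same functions are monomial at every vertex. Hence the open embedding $B\times T\to X$ defined by $z_1,\ldots,z_r$ extends to an isomorphism $B\times F_{\sigma'}\to X_{\sigma'}$ for every vertex $\sigma'$. These maps agree on a dense open set, so they glue to a birational local biholomorphism $B\times F\to X$. As $B\times F$ is compact, this is a covering of degree one.
\end{proof}

\begin{remark}[Relation with Demazure roots]
In the terminology of \cite{Dem}, the first half of the proof of Proposition~\ref{prop:fibre} shows that every primitive edge vector of $\Delta$ is a root of the fan. Thus the simple pole in \eqref{eq:real} accounts for the additional holomorphic vector fields that homogeneity requires.
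\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

We use two standard facts. First, if $\sB(\omega)$ is infinite, then $\omega$ has constant scalar curvature. This is observed in \cite[Section 2]{ALZ}. The reason is that the second coefficient in the asymptotic expansion of the Bergman function is a fixed nonzero multiple of the scalar curvature \cite{Lu,Zel}.

Second, for a compact K\"ahler manifold of constant scalar curvature, the identity component of the group of holomorphic isometries is a maximal compact connected subgroup of $\operatorname{Aut}^0(X)$ \cite{Cal85}. Maximal compact subgroups of a connected Lie group are conjugate, so we obtain:
\begin{itemize}
\item[($*$)] If $\sB(\omega)$ is infinite and $G\subset\operatorname{Aut}^0(X)$ is compact and connected, then $g^*\omega$ is $G$-invariant for some $g\in\operatorname{Aut}^0(X)$.
\end{itemize}
Replacing $(L,h)$ by its pullback under $g$ does not change $\sB(\omega)$.

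\subsection{Proof of Theorem \ref{thm:main}}

By ($*$) we may assume that $T_c$ preserves $\omega$. Propositions~\ref{prop:fibre} and~\ref{prop:product} then give
\[
 X\simeq B\times\PP^{n_1}\times\cdots\times\PP^{n_q}.
\]
Applying ($*$) once more, we may assume that $\omega$ is invariant under $G=\prod_a\mathrm{PU}(n_a+1)$.

The stabilizer in $G$ of a point is $\prod_a\mathrm U(n_a)$. It acts trivially on the tangent space of $B$, and by pairwise inequivalent nontrivial irreducible representations on the tangent spaces of the projective factors. Schur's lemma and $G$-invariance give
\[
 \omega=\omega_B+\sum_a k_a\,\omega_{\FS,a},
\]
where $\omega_B$ is a form on $B$ and the $k_a$ are positive functions on $B$. The equation $d\omega=0$ shows that $\omega_B$ is closed and that the $k_a$ are constant. They are the degrees of $L$ on lines in the factors, so they are integers.

By the seesaw principle, $L\simeq L_B\boxtimes\mathcal O(k_1,\ldots,k_q)$, where $L_B$ is the restriction of $L$ to a slice $B\times\{p\}$. Give $L_B$ the restricted metric. The product metric on $L$ has curvature $\omega$, so it is a constant multiple of $h$. At each level, the Bergman function of $X$ is then the product of those of the factors. On the projective spaces these are positive constants by unitary invariance. Hence $\sB(\omega_B)=\sB(\omega)$. \qed

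\subsection{Proofs of the corollaries}

In Corollary~\ref{cor:toric}, the implication (1)$\Rightarrow$(3) is Theorem~\ref{thm:main} with $U$ a point. The implication (3)$\Rightarrow$(2) follows from unitary invariance, and (2)$\Rightarrow$(1) is trivial.

For Corollary~\ref{cor:bases} it suffices to show that $(B,\omega_B)$ is homogeneous. If $B$ is a curve, Theorem~\ref{thm:real} applied to $\omega_B$ gives $\chi(B,\mathcal O_B)=1$, so $B\simeq\PP^1$. If $X$ is a toric bundle, then each $B_\sigma$ is a section of the bundle, so $B$ is isomorphic to its base. In both cases of the corollary, therefore, $B$ is a flag manifold. A compact connected group of automorphisms acts transitively on it, and ($*$) shows that $\omega_B$ is homogeneous. \qed

\section{Concluding remarks}

(1) Compactness enters the argument at $s=0$. The total volume is finite, so $P(0)\neq0$, and so the second integral in \eqref{eq:real} has only a simple pole. The Simanca metric \cite{CL} has infinite volume, and it shows that Corollary~\ref{cor:toric} has no direct analogue for complete toric manifolds.

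\vspace{2mm}

(2) Theorem~\ref{thm:real} and Corollary~\ref{cor:poles} hold on every compact manifold. The torus action is used only to identify the divisors of the Bochner coordinates. We have not been able to do without it, and we leave the general case as a question:

{\it Let $\omega$ be a projectively induced K\"ahler form on a compact manifold $X$, and suppose that the identities \eqref{eq:real} hold for all $s>0$. Must $(X,\omega)$ be a flag manifold with an invariant metric?}

By Theorem~\ref{thm:real}, a positive answer would prove the conjecture of \cite{ALZ} in full.

\begin{thebibliography}{99}

\bibitem{ALZ} C. Arezzo, A. Loi and F. Zuddas, \emph{On homothetic balanced metrics}, Ann. Global Anal. Geom. \textbf{41} (2012), 473--491; arXiv:1105.5315.

\bibitem{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

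\bibitem{Boc} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc. \textbf{53} (1947), 179--195.

\bibitem{CGR1} M. Cahen, S. Gutt and J. Rawnsley, \emph{Quantization of K\"ahler manifolds I: geometric interpretation of Berezin's quantization}, J. Geom. Phys. \textbf{7} (1990), 45--62.

\bibitem{CGR2} M. Cahen, S. Gutt and J. Rawnsley, \emph{Quantization of K\"ahler manifolds II}, Trans. Amer. Math. Soc. \textbf{337} (1993), 73--98.

\bibitem{Cal53} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem{Cal85} E. Calabi, \emph{Extremal K\"ahler metrics II}, in: Differential Geometry and Complex Analysis, Springer, Berlin, 1985, 95--114.

\bibitem{CL} F. Cannas Aghedu and A. Loi, \emph{The Simanca metric admits a regular quantization}, arXiv:1809.04431.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000), 884--888.

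\bibitem{Dem} M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 507--588.

\bibitem{DS} A. J. Di Scala and M. Sombra, \emph{K\"ahler--Einstein toric submanifolds of the projective space}, J. Geom. Anal. \textbf{36} (2026), article 405.

\bibitem{Don} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. \textbf{59} (2001), 479--522.

\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. (2) \textbf{140} (1994), 183--205.

\bibitem{Feng} Z. Feng, \emph{The regular quantizations of certain holomorphic bundles}, arXiv:1909.12629.

\bibitem{LC} A. Loi and M. Caib\u{a}r, \emph{Projectively induced K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

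\bibitem{Zel} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
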